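\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{warning}{Warning}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\bj}{\mathbf j}
\newcommand{\ang}[1]{\langle #1\rangle}
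\newcommand{\dd}{\,\mathrm d}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}

\title[Non-relativistic limit: joint asymptotics and scattering]{The non-relativistic limit of the Klein--Gordon equation: Joint asymptotics and scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Klein--Gordon equation with a time-dependent, long-range metric and potentials as the speed of light $c$ tends to infinity. For Schwartz data, Hassell, Jia, Sussman and Vasy found the leading term of the solution in a weighted spacetime norm. Under weaker hypotheses, we obtain an expansion to all orders in $1/c$, with no weight and uniformly for all time, together with joint asymptotics at spacetime infinity. The scattering operator is smooth in $1/c$, converges to a pair of Schr\"odinger scattering operators, and is diagonal modulo $O(c^{-\infty})$. We also determine exactly which weights are allowed in the estimate of Hassell--Jia--Sussman--Vasy, and show that smoothness in $1/c$ cannot be improved to analyticity.
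\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Hassell, Jia, Sussman and Vasy \cite{HJSV1,HJSV2} proved that solutions of the Klein--Gordon equation with time-dependent coefficients are approximated, as $c\to\infty$, by solutions of two Schr\"odinger equations. Their error is measured with a decaying spacetime weight, which hides the leading behavior of the solution at large times. Here we describe the solution uniformly in $c$ on the whole of spacetime.

Variable metrics are allowed from \S\ref{sec:main} on. To give a first statement, consider on $\R^{1+d}$, $d\ge1$, the operator
\begin{equation}\label{eq:flat}
P=-c^{-2}(\partial_t+iV)^2-(i\nabla+\mathbf A)^2-c^2+W,
\end{equation}
where $V,\mathbf A,W$ are real, independent of $c$, and satisfy
\[
|\partial_{t,x}^\gamma(V,\mathbf A,W)|\le C_\gamma\ang t^{-1-|\gamma|}\quad\text{for all }\gamma .
\]
Here $\ang t=(1+t^2)^{1/2}$. No decay in $x$ is assumed.

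\begin{theorem}\label{thm:simple}
Let $\varphi,\psi\in\cS(\R^d)$, and let $u$ solve $Pu=0$, $u|_{t=0}=\varphi$, $\partial_tu|_{t=0}=c^2\psi$. Let $v=e^{ic^2t}v_++e^{-ic^2t}v_-$, where
\[
\big(\pm i\partial_t+\tfrac12(i\nabla+\mathbf A)^2\mp V-\tfrac12W\big)v_\pm=0,\qquad v_\pm|_{t=0}=\tfrac12(\varphi\mp i\psi).
\]
Then for every $N$, all $(t,x)\in\R^{1+d}$ and all large $c$,
\begin{equation}\label{eq:simple}
|u-v|\le C_N\min\Big\{1,\frac{\ang t}{c^2}\Big\}\,\ang t^{-d/2}\Big\langle\frac{x}{\ang t}\Big\rangle^{-N}.
\end{equation}
In particular, the unweighted norm $\|u-v\|_{L^\infty(\R^{1+d})}$ is $O(c^{-2})$ if $d\ge2$ and $O(c^{-1})$ if $d=1$. The same bounds hold after applying any product of the derivatives $c^{-2}\partial_t,\partial_{x_j}$.
\end{theorem}

The corresponding bound in \cite[Thm.~2.3]{HJSV2} is $|u-v|\le Cc^{-2}\ang{t,x}^{3/2+\varepsilon}$, where $\ang{t,x}=(1+t^2+|x|^2)^{1/2}$, for coefficients that are classical symbols of order $-1$ on spacetime.

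\begin{warning}
At times $t\sim c^2$ the error $u-v$ is comparable to $u$ itself, because the relativistic and non-relativistic phases have drifted apart. An approximation with small \emph{relative} error for all time has to keep the relativistic phase. Our main result, Theorem~\ref{thm:main}, does this, and Theorem~\ref{thm:simple} is deduced from it.
\end{warning}

\begin{remark}[Three questions]
Our results answer the first three of the four open problems in \cite[\S2.5]{HJSV2}.
\begin{itemize}
\item (\emph{Analyticity in $1/c$.}) This fails, even for the free equation with Gaussian data (Proposition~\ref{prop:analytic}).
\item (\emph{Joint asymptotics and the scattering matrix.}) These are Theorems~\ref{thm:main} and~\ref{thm:scatter}.
\item (\emph{General time dependence.}) On bounded time intervals, the coefficients need no structure at spatial infinity beyond boundedness of their derivatives (Example~\ref{ex:local}).
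\end{itemize}
\end{remark}

\subsection{Literature review}

For time-independent coefficients, convergence of solutions goes back to Schoene \cite{Sch} and Cirincione--Chernoff \cite{CC}. Veseli\'c \cite{Ves} proved analyticity of bound states in $c^{-2}$, and Yajima \cite{Yaj} studied the limit of scattering theory for the Dirac equation. Pach\'on \cite{Pac} has recently treated static stars and black holes. For the linear equation with time-dependent metrics and potentials, the strongest results we know are those of \cite{HJSV1,HJSV2}. Two other lines of work are close to ours.
\begin{itemize}
\item For translation-invariant nonlinear equations there are global results. Nakanishi \cite{Nak} proved convergence of wave operators for nonlinear Klein--Gordon equations, and Candy--Herr \cite{CH} did so for the cubic Dirac equation. For the cubic Klein--Gordon equation, Bao--Lu--Zhang \cite{BLZ} and Lei--Wu \cite{LW} obtained errors of size $\ang t/c^2$ in $L^2$-based norms, and \cite{LW} gives examples attaining this rate. Higher-order expansions are in \cite{SWZ}. Time-uniform $O(c^{-2})$ approximations that keep the relativistic dispersion appear in \cite{LW,LZ}.
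\item At a fixed value of $c$, Sussman \cite{Sus} obtained full expansions at infinity on asymptotically Minkowski spacetimes. See \cite[Ch.~VII]{Ho97} for the free equation and \cite{GW,Mol} for scattering theory. For the Schr\"odinger equation, see Derezi\'nski--G\'erard \cite[Ch.~3]{DG} for potentials decaying in time, and Gell-Redman--Gomes--Hassell \cite{GGH} and Hassell--Jia \cite{HJ} for the scattering map of a time-dependent metric.
\end{itemize}
What is added here is one description, for variable coefficients, that is smooth from finite $c$ down to $1/c=0$ and valid up to spacetime infinity.

\section{Main theorems and summary of methods}\label{sec:main}

Put $h=1/c\in I=[0,h_0]$, where $h_0\le1$ is small. We write $D=-i\partial$, $\triangle=\sum_1^dD_j^2$, $T=h^2D_t$, and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\dd x$. The sign of the energy is denoted by $\sigma\in\{+,-\}$. Let
\[
\lambda=(1+h^2|\xi|^2)^{1/2},\qquad \omega=c^2\lambda,\qquad
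\kappa=\omega-c^2=\frac{|\xi|^2}{1+\lambda},\qquad \bv=\nabla_\xi\kappa=\frac\xi\lambda .
\]
A function of $\xi$ also denotes the corresponding Fourier multiplier. The free propagators are $U_\sigma=e^{i\sigma t\omega}$.

\subsection{Profiles and vector fields}

We will write $u=U_+f_++U_-f_-$ and show that all the singular behavior in $c$ lies in $U_\pm$. Let $\cC=C^\infty(I;\cS(\R^d))$. Define $\cF^m$ to be the space of smooth maps $f:\R_t\to\cC$ such that
\begin{equation}\label{eq:F}
\partial_t^kf(t)=O(\ang t^{m-k+\delta})\text{ in every seminorm of }\cC,\quad\text{for all }k\ge0,\ \delta>0 .
\end{equation}
Set $\cF^{-\infty}=\bigcap_m\cF^m$. We use the same notation on half-lines in $t$. A dot, as in $\dot\cC$ or $\dot\cF^m$, marks the \emph{flat} elements, meaning those that vanish to infinite order at $h=0$.

The Taylor coefficients of $f_\pm$ at $h=0$ solve Schr\"odinger equations. After summing them, it remains to solve the Klein--Gordon equation with flat data and forcing. For this we combine an energy estimate, uniform in $t$ and $h$, with the vector fields
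\begin{equation}\label{eq:Z}
Z_j=tD_j+x_jT\quad(1\le j\le d),\qquad Z_0=h\partial_h+2t\partial_t+x\cdot\partial_x .
\end{equation}
The $Z_j$ are Lorentz boosts, used as in Klainerman \cite{Kla}. The field $Z_0$ differentiates in $h$ at fixed natural coordinates $(c^2t,cx)$. We then split the solution according to the sign of its temporal frequency, and regularity under \eqref{eq:Z} becomes regularity of the profiles. This step is a form of module regularity \cite{HMV,GGH}. Splitting by temporal frequency in natural units is an idea of \cite{HJSV1,HJSV2}. The long-range phase is removed as in Dollard \cite{Dol}, and our time-decay hypothesis is modeled on \cite[Ch.~3]{DG}.

\subsection{Main results}

Let $P$ satisfy the assumptions of \S\ref{sec:assumptions}. That subsection also defines the Schr\"odinger operators $N(P_\sigma)$ and explicit real phases $\Theta_\sigma(t,\xi,h)$, which grow at most logarithmically in $t$. For $\varphi,\psi\in\cC$, let $u$ solve
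\begin{equation}\label{eq:Cauchy}
Pu=0,\qquad u|_{t=0}=\varphi,\qquad\partial_tu|_{t=0}=c^2\psi .
\end{equation}
Put $\varphi_\pm=(\varphi\mp i\psi)/2$ and $v=\sum_\sigma e^{i\sigma c^2t}v_\sigma$, where $N(P_\sigma)v_\sigma=0$ and $v_\sigma|_{t=0}=\varphi_\sigma|_{h=0}$.

\begin{theorem}[Joint asymptotics]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There are $f_\pm\in\cF^0$, unique modulo $\dot\cF^{-\infty}$, such that
\[
u=U_+f_++U_-f_-\quad\text{on }\R^{1+d},\text{ for all }h\in(0,h_0].
\]
They satisfy $v_\sigma=e^{i\sigma t\triangle/2}f_\sigma|_{h=0}$.

\item Let $k_\sigma=e^{-i\Theta_\sigma}f_\sigma$. There are $k^\out_\sigma,k^\inc_\sigma\in\cC$ with $k_\sigma-k_\sigma^\out\in\cF^{-1}$ on $t\ge0$ and $k_\sigma-k_\sigma^\inc\in\cF^{-1}$ on $t\le0$. If $k_{\sigma,n}(t)$ are the Taylor coefficients of $k_\sigma(t)$ at $h=0$, then for all $N,s$,
\begin{equation}\label{eq:allorders}
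\sup_{t\in\R}\Big\|u(t)-\sum_\sigma e^{i\sigma t\omega+i\Theta_\sigma}\sum_{n<N}c^{-n}k_{\sigma,n}(t)\Big\|_{H^s(\R^d)}=O(c^{-N}).
\end{equation}

\item For $|x|<c|t|$, let $\mathfrak s=t(1-|x|^2/c^2t^2)^{1/2}$ and $\bp=x/\mathfrak s$. On $|t|\ge1$,
\[
u=\sum_\sigma\Big(1_{|x|<c|t|}\,|t|^{-d/2}e^{i\sigma c^2\mathfrak s}A_\sigma(t,\bp,h)+e^{i\sigma c^2t}z_\sigma(t,x,h)\Big),
\]
where $z_\sigma\in\cF^{-\infty}$ and $A_\sigma\in\cF^0$, the latter with $\bp$ as the spatial variable. On $t\ge1$,
\[
A_\sigma=(2\pi)^{-d/2}e^{i\sigma\pi d/4}\big(\lambda^{(d+2)/2}e^{i\Theta_\sigma}\hat k^\out_\sigma\big)\big|_{\xi=-\sigma\bp}\mod\cF^{-1}.
\]
On $t\le-1$ the same holds with $e^{-i\sigma\pi d/4}$ and $k_\sigma^\inc$.

\item Suppose that the coefficients of $P$ are classical. Then, as $t\to\pm\infty$, both $k_\sigma$ and $e^{-i\Theta_\sigma(t,-\sigma\bp,h)}A_\sigma$ have expansions
\[
\sum_{j\ge0}\sum_{l=0}^{2j}|t|^{-j}(\log|t|)^l\phi_{jl},\qquad\phi_{jl}\in\cC,
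\]
in which the remainder after the terms with $j<J$ lies in $\cF^{-J}$.
\end{enumerate}
\end{theorem}

Thus $1/t$, $\bp$ and $1/c$ are coordinates in which the two limits can be taken together. Since $A_\sigma$ is Schwartz in $\bp$, part (c) includes rapid decay at null and spacelike infinity, uniformly in $c$.

For data independent of $h$, define linear maps on $\cS^2=\cS(\R^d)^2$ by
\[
\Gamma_h^{\out}(\varphi_+,\varphi_-)=(k_+^\out,k_-^\out)(h),\qquad
\Gamma_h^{\inc}(\varphi_+,\varphi_-)=(k_+^\inc,k_-^\inc)(h).
\]
Call a family of continuous operators $\Gamma_h$ \emph{strongly smooth} if $h\mapsto\Gamma_h\phi$ is smooth on the closed interval $I$ for each $\phi$.

\begin{theorem}[Scattering]\label{thm:scatter}
For every $h\in I$, the maps $\Gamma_h^\out,\Gamma_h^\inc$ are isomorphisms of $\cS^2$. They and their inverses are strongly smooth. So the scattering operator $\mathsf S_h=\Gamma_h^\out(\Gamma_h^\inc)^{-1}$ has a full expansion in powers of $1/c$. Its leading term $\mathsf S_0$ is the direct sum of the Dollard-modified scattering operators of $N(P_+)$ and $N(P_-)$. Its off-diagonal entries, which describe pair creation, map $\cS$ into $\dot\cC$.
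\end{theorem}

We say that \eqref{eq:Cauchy} is \emph{quadratic} if $\partial_hf_\pm|_{h=0}=0$. For $p\in[1,\infty]$ and $\nu\in\R$, put
\[
\nu_p=1-\frac d2+\frac{d+1}p,\qquad
\mathcal E_{\nu,p}=\big\|\ang{t,x}^{-\nu}(u-v)\big\|_{L^p(\R^{1+d})}.
\]

\begin{theorem}[Sharp error bounds]\label{thm:sharp}
Let $L$ be a product of the derivatives $c^{-2}\partial_t,\partial_{x_j}$.
\begin{enumerate}[label=(\alph*)]
\item For every $N$,
\begin{equation}\label{eq:pointwise}
|L(u-v)|\le C_N\min\Big\{1,\frac{\ang t}{c^2}+\frac{\log(2+|t|)}c\Big\}\ang t^{-d/2}\Big\langle\frac x{\ang t}\Big\rangle^{-N}.
\end{equation}
In the quadratic case the logarithmic term can be omitted. The problem is quadratic whenever $\varphi,\psi$ and the coefficients in \eqref{eq:Q} have no linear term in $h$.
\item If $v\neq0$, then $\mathcal E_{\nu,p}=O(c^{-1})$ if and only if $\nu\ge\nu_p-\frac12$.
\item If $v\ne0$, then $\mathcal E_{\nu,p}=O(c^{-2})$ if and only if the problem is quadratic and either $\nu>\nu_p$, or $p=\infty$ and $\nu=\nu_\infty$.
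\end{enumerate}
The upper bounds in (b) and (c) also hold for $L(u-v)$.
\end{theorem}

In \cite[Thm.~2.3]{HJSV2}, both rates require $p\ge2$ and $\nu>3/2$. Note that $\nu_2=3/2$ and $\nu_p<3/2$ for $p>2$. So that weight is optimal for the rate $c^{-2}$ in $L^2$, and Theorem~\ref{thm:sharp} improves it in every other case.

\subsection{Analytic and geometric assumptions}\label{sec:assumptions}

Let $\cA^m$ be the space of $a\in C^\infty(\R^{1+d}\times I)$ such that
\[
|\partial_h^l\partial_{t,x}^\gamma a|\le C_{l\gamma}\ang t^{m-|\gamma|}\quad\text{for all }l,\gamma.
\]
The free operator is $P_0=h^{-2}(T^2-1)-\triangle=-c^{-2}\partial_t^2-\triangle-c^2$. We consider $P=P_0-Q$, where $Q=Q_1T+Q_2$ and
\begin{equation}\label{eq:Q}
Q_1=\sum_{j=1}^db_jD_j+b_0,\qquad Q_2=\sum_{j,k=1}^dD_ja_{jk}D_k+\sum_{j=1}^da_jD_j+a_0 .
\end{equation}
We assume the following, for $1\le j,k\le d$.
\begin{enumerate}[label=(A\arabic*)]
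\item All the coefficients lie in $\cA^{-1}$.
\item The $b_j$ and $a_{jk}=a_{kj}$ are real, and $(\delta_{jk}+a_{jk})$ is uniformly positive definite.
\item $\Im a_0,\Im b_0\in\cA^{-2}$ and $\Im a_j\in h\cA^{-2}$.
\end{enumerate}
In contrast to \cite{HJSV2}, the spatial metric need not become flat as $c\to\infty$. No non-trapping condition is imposed on it.

A coefficient $a$ is \emph{classical} if, on each half-line $\pm t\ge1$, the function $t\,a(t,ty,h)$ is smooth in $(1/|t|,y,h)\in[0,1]\times\R^d\times I$, with every derivative polynomially bounded in $y$. This is needed only in Theorem~\ref{thm:main}(d).

The operator $P_\sigma=e^{-i\sigma c^2t}Pe^{i\sigma c^2t}$ equals
\begin{equation}\label{eq:Psigma}
P_\sigma=2\sigma D_t+h^2D_t^2-\triangle-Q_1(\sigma+h^2D_t)-Q_2 .
\end{equation}
Its value at $h=0$ is the Schr\"odinger operator $N(P_\sigma)$. Finally, set
\begin{align}
q_\sigma(t,x,\xi,h)&=\Re\Big[\sum a_{jk}\xi_j\xi_k+\sum a_j\xi_j+a_0+\sigma\lambda\Big(\sum b_j\xi_j+b_0\Big)\Big],\notag\\
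\Theta_\sigma(t,\xi,h)&=\frac\sigma{2\lambda}\int_0^tq_\sigma(t',-\sigma t'\bv,\xi,h)\dd t'.\label{eq:Theta}
\end{align}

\subsection{Examples}

\begin{example}[Electromagnetic fields]
The operator \eqref{eq:flat} has $Q_1=-2V$ and
\[
Q_2=-2\mathbf A\cdot D+i\nabla\cdot\mathbf A+|\mathbf A|^2-W-h^2(V^2-i\partial_tV).
\]
There is no linear term in $h$. So Theorem~\ref{thm:simple} follows from Theorem~\ref{thm:sharp}(a).
\end{example}

\begin{example}[Asymptotically Minkowski spacetimes]
The operators of \cite[\S2.3]{HJSV2} have the form
\[
\square_g-c^2+ic^{-2}\beta\partial_t+i\sum B_j\partial_j+W .
\]
Since $\ang t\le\ang{t,x}$, the hypotheses there imply that $\beta,B_j,W\in\cA^{-1}$, that $\Im\beta,\Im W\in\cA^{-2}$, and that $\Im B_j\in h\cA^{-2}$. In the frame $\partial_0=h\partial_t,\partial_1,\dots,\partial_d$, the inverse metric is $\operatorname{diag}(-1,1,\dots,1)+h^2G$ with $G\in\cA^{-1}$ real. The first-order part of $\square_g$ is $h^2\sum\ell^\mu\partial_\mu$ with $\ell^\mu\in\cA^{-2}$ real. Dividing the operator by $n=1-h^2G^{00}$ gives $P_0-Q_1T-Q_2$, where
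\begin{align*}
nQ_1&=2h\sum G^{0j}D_j+\beta-ih\ell^0,\\
n(\triangle+Q_2)&=\sum(\delta_{jk}+h^2G^{jk})D_jD_k+\sum(B_j-ih^2\ell^j)D_j-W+G^{00}.
\end{align*}
Hence (A1)--(A3) hold for small $h_0$. The division changes neither $u$ nor $N(P_\sigma)$. So our theorems apply to every operator covered by \cite[Thm.~2.3]{HJSV2}.

A cross term $c^{-1}w_j\dd t\dd x_j$ in $g$ contributes $hw_j+O(h^3)$ to $b_j$. This is linear in $h$ even if $w_j$ is independent of $c$. By \eqref{eq:firstorder} below, it generally limits the rate to $c^{-1}$. The last sentence of \cite[Thm.~2.3]{HJSV2} should therefore be read with $w|_{c=\infty}=0$.
\end{example}

\begin{example}[Bounded time intervals]\label{ex:local}
Suppose only that the coefficients in \eqref{eq:Q} are bounded with all derivatives on $\{|t|\le t_0+1\}$, that (A2) holds there, and that $\Im a_j|_{h=0}=0$ for $j\ge1$. Multiply them by a cutoff $\chi(t)\in[0,1]$ supported in $|t|<t_0+1$ and equal to $1$ on $|t|\le t_0$. Then (A1)--(A3) hold, and $u,v$ are unchanged on $|t|\le t_0$. By Theorem~\ref{thm:main}(a),
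\[
u=\sum_\sigma e^{i\sigma c^2t}u_\sigma,\qquad u_\sigma\in C^\infty([-t_0,t_0]\times I;\cS(\R^d)),\qquad u_\sigma|_{h=0}=v_\sigma .
\]
This covers stationary coefficients and coefficients in $C^\infty(\R_t;C^\infty(\overline{\R^d}))$. It removes both the growing weight and the hypothesis at spatial infinity from \cite[Thm.~1.1]{HJSV2}.
\end{example}

\subsection{Open problems}

\begin{itemize}
\item Our large-time results exclude stationary potentials, which can have bound states. We do not know the analogue of Theorem~\ref{thm:main} for asymptotically stationary coefficients.
\item We use Schwartz data and lose derivatives freely. We do not recover the Sobolev estimates of \cite{HJSV1,HJSV2} for irregular forcing or for the Feynman problem. A version with finite regularity might apply to the fourth problem of \cite[\S2.5]{HJSV2}, on nonlinear equations.
\end{itemize}

\subsection{Outline}

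In \S\ref{sec:calculus} we study operators on the spaces $\cF^m$. In \S\ref{sec:inhom} we solve the inhomogeneous problem in these spaces, and in \S\ref{sec:Cauchy} we deduce the three theorems. The appendices contain an index of notation, the counterexample to analyticity, and two auxiliary lemmas.

\section{The calculus of profiles}\label{sec:calculus}

A smooth function of $(\xi,h)\in\R^d\times I$ is \emph{tempered} if each of its derivatives is polynomially bounded in $\xi$. Examples are $\lambda^{\pm1}$, $\kappa$ and $\bv$. The spaces $\cF^m$ are preserved by the spatial Fourier transform and by tempered multipliers.

Let $\cF_0^m$ be the Fr\'echet space of $h$-independent elements of $\cF^m$, so that $\cF^m=C^\infty(I;\cF^m_0)$. An element vanishing at $h=0$ is divisible by $h$, and $h^{-1}$ preserves $\dot\cF^m$. The usual cutoff constructions allow us to sum formal series in $h$ (Borel's lemma), and series $\sum f_j$ with $f_j\in\cF^{m-j}$.

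\subsection{Conjugation by the free flow}

We have
\begin{equation}\label{eq:conj}
U_\sigma^{-1}x_jU_\sigma=x_j-\sigma t\bv_j,\qquad U_\sigma^{-1}TU_\sigma=\sigma\lambda+h^2D_t .
\end{equation}
For a coefficient $a$, put $\tilde a=e^{-i\sigma t\kappa}\,a\,e^{i\sigma t\kappa}$. This equals $U_\sigma^{-1}aU_\sigma$ for $h>0$ and is also defined at $h=0$.

\begin{lemma}\label{lem:conj}
Let $a\in\cA^n$ and $f\in\cF^m$. Then $\tilde af\in\cF^{m+n}$. The bound on $\partial_t^k\partial_h^l(\tilde af)$ at a point $(t,h)$ uses only the bounds on $\partial_t^{k'}\partial_h^{l'}f$ at that point with $k'\le k$, $l'\le l$. Moreover, set
\[
\mathbf V(\xi,\eta)=\frac{\xi+\eta}{\lambda(\xi)+\lambda(\eta)},\qquad
\mathsf G=a\big(t,y-\sigma t\mathbf V(\xi,\xi+\zeta),h\big)\hat f(t,\xi+\zeta,h).
\]
Then for every $J$,
\begin{equation}\label{eq:expansion}
\widehat{\tilde af}=\sum_{|\alpha|<J}\frac1{\alpha!}(-D_y)^\alpha\partial_\zeta^\alpha\mathsf G\big|_{y=\zeta=0}\mod\cF^{m+n-J}.
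\end{equation}
The leading term is $a(t,-\sigma t\bv,h)\hat f$.
\end{lemma}

\begin{proof}
We use Kuranishi's change of variables. Since $\kappa(\xi)-\kappa(\eta)=\mathbf V\cdot(\xi-\eta)$, the substitution $\eta=\xi+\zeta$, $y=x+\sigma t\mathbf V$ gives
\begin{equation}\label{eq:osc}
\widehat{\tilde af}(t,\xi,h)=(2\pi)^{-d}\iint e^{iy\cdot\zeta}\,\mathsf G\dd\zeta\dd y .
\end{equation}
This follows from Fubini's theorem if $a$ has compact support in $x$. In general it holds as an oscillatory integral, by approximating $a$ with $\chi(x/R)a$.

All derivatives of $\mathbf V$ are polynomially bounded. A derivative in $(\xi,\zeta,h)$ falling on $a$ produces a factor $t$ together with an $x$-derivative of $a$, so it costs no power of $t$. A derivative in $t$ or $y$ gains $\ang t^{-1}$. By Peetre's inequality,
\begin{equation}\label{eq:Gbound}
|\partial_y^\beta\partial_t^k\partial_{\xi,\zeta,h}^\gamma\mathsf G|\le C\ang t^{m+n-k-|\beta|+\delta}\ang\xi^{-N}\ang\zeta^{K}
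\end{equation}
for every $N$, where $K=K(N,k,\gamma)$ does not depend on $\beta$. Integration by parts replaces $\mathsf G$ in \eqref{eq:osc} by
\[
\ang y^{-2d}(1+\triangle_\zeta)^d\big[\ang\zeta^{-2M}(1+\triangle_y)^M\mathsf G\big].
\]
For large $M$ the integral converges absolutely, which proves the first two assertions.

Next expand $\mathsf G$ in $\zeta$ at $0$. The Taylor polynomial of degree $J-1$ gives the sum in \eqref{eq:expansion}. The remainder is $\sum_{|\alpha|=J}\zeta^\alpha\mathsf G_\alpha$, where each $\mathsf G_\alpha$ obeys \eqref{eq:Gbound}. Integration by parts turns $\zeta^\alpha$ into $(-D_y)^\alpha$, which gains $\ang t^{-J}$.
\end{proof}

It follows that
\begin{equation}\label{eq:Ptilde}
\tilde P_\sigma:=U_\sigma^{-1}PU_\sigma=2\sigma\lambda D_t+h^2D_t^2-\tilde Q_1(\sigma\lambda+h^2D_t)-\tilde Q_2
\end{equation}
maps $\cF^m$ to $\cF^{m-1}$. It acts at each $h$ separately, and at $h=0$ it equals $e^{-i\sigma t\triangle/2}N(P_\sigma)e^{i\sigma t\triangle/2}$.

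Define
\[
\cW^m=U_+\cF^m+U_-\cF^m,\qquad\dot\cW^m=U_+\dot\cF^m+U_-\dot\cF^m .
\]
The phase $t\omega$ is invariant under $(t,\xi,h)\mapsto(r^2t,\xi/r,rh)$, so $Z_0$ commutes with $U_\sigma$. By \eqref{eq:conj},
\[
U_\sigma^{-1}Z_jU_\sigma=\sigma x_j\lambda+h^2(x_j-\sigma t\bv_j)D_t\qquad(j\ge1).
\]
Therefore
\begin{equation}\label{eq:ZW}
Z_j\dot\cW^m\subset\dot\cW^m\quad(0\le j\le d),\qquad P_0\dot\cW^m\subset\dot\cW^{m-1}.
\end{equation}

\subsection{Separation of the two energies}

\begin{lemma}\label{lem:interp}
Let $f$ be a smooth function of $t$ with values in $\cC$. Suppose that every seminorm of every $\partial_t^kf$ is polynomially bounded in $t$, and that $\sup_h\|f(t)\|_{L^2}=O(\ang t^{-\infty})$. Then $f\in\cF^{-\infty}$.
\end{lemma}

\begin{proof}
On the slabs $[n,n+1]\times\R^d\times I$, put $g=\ang x^Nf$. We have $\|g\|_{L^2}^2\le\|f\|_{L^2}\|\ang x^{2N}f\|_{L^2}$ and $\|g\|_{H^k}^2\le C_k\|g\|_{L^2}\|g\|_{H^{2k}}$. So every Sobolev norm of $g$ decays rapidly in $n$. Now use Sobolev embedding.
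\end{proof}

\begin{lemma}\label{lem:sep}
If $r_\pm\in\cF^m$ and $U_+r_++U_-r_-=0$ for $h>0$, then $r_\pm\in\dot\cF^{-\infty}$.
\end{lemma}

\begin{proof}
Let $g=U_+r_+=-U_-r_-$, and write
\[
(2\omega)^{2n}g=\sum_{j=0}^{2n}\binom{2n}j(\omega+D_t)^{2n-j}(\omega-D_t)^jg .
\]
For $j\ge n$, the $j$th term is a multiple of $U_+(2\omega+D_t)^{2n-j}D_t^jr_+$. For $j<n$ it is a multiple of $U_-(2\omega-D_t)^jD_t^{2n-j}r_-$. In both cases there are at least $n$ factors $D_t$ and at most $n$ factors $\omega$. Since $\omega\ge h^{-2}$, we get
\[
\|r_\pm(t)\|_{L^2}=\|g(t)\|_{L^2}\le C_nh^{2n}\ang t^{m-n+1}.
\]
So $r_\pm$ are flat, and Lemma~\ref{lem:interp} applies.
\end{proof}

\section{Asymptotics for the inhomogeneous problem}\label{sec:inhom}

In this section we show that forcing in $\cW^{-1}$ and data in $\cC$ produce a solution in $\cW^0$.

For $h>0$, the operator $P$ is uniformly strictly hyperbolic, and its coefficients are bounded with all derivatives. By the standard theory and finite speed of propagation, its Cauchy problem is well posed in $C^\infty(\R;\cS)$, and solutions depend smoothly on $h>0$. The issue is uniformity.

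\subsection{Energy estimates}

Let $\|u(t)\|_{E^s}=\|(u,Tu,h\nabla_xu)(t)\|_{H^s}$.

\begin{proposition}\label{prop:energy}
If $h_0$ is small enough, then for each even $s\ge0$ and all smooth $H^\infty$-valued functions $u$ of $t$,
\begin{align}
\|u(t)\|_{E^s}&\le C_s\Big(\|u(t')\|_{E^s}+\Big|\int_{t'}^t\|Pu\|_{H^s}\Big|\Big),\label{eq:energy}\\
\|u(t)\|_{H^s}&\le C_s\Big(\|u(t')\|_{H^s}+\Big|\int_{t'}^t\|N(P_\sigma)u\|_{H^s}\Big|\Big).\label{eq:energyS}
\end{align}
The constant does not depend on $t,t'\in\R$ or on $h\in(0,h_0]$.
\end{proposition}

\begin{proof}
Let $\mathsf H=\triangle+Q_2$ and $\mathsf H'=(\mathsf H+\mathsf H^*)/2$. By (A1)--(A3), both $Q_1-Q_1^*$ and $\mathsf H-\mathsf H'-i\sum_1^d(\Im a_j)D_j$ are multiplications by elements of $\cA^{-2}$. Put
\[
E=\|Tu\|^2+\|u\|^2+h^2(\mathsf H'u,u),
\]
using the $L^2$ inner product, linear in the first slot. By (A2), $E$ is comparable to $\|u\|_{E^0}^2$ when $h_0$ is small. We have $D_tu=h^{-2}Tu$ and $D_tTu=(h^{-2}+\mathsf H)u+Q_1Tu+Pu$. Hence
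\[
\frac{\mathrm dE}{\mathrm dt}=h^2\big((\partial_t\mathsf H')u,u\big)-2\Im\big((\mathsf H-\mathsf H')u+Q_1Tu+Pu,\,Tu\big).
\]
Since $\Im a_j\in h\cA^{-2}$, the right side is bounded in absolute value by $C\ang t^{-2}E+C\|Pu\|E^{1/2}$. Gronwall's inequality gives \eqref{eq:energy} for $s=0$.

For $s=2n$, let $\Lambda=(1+\sum D_j(\delta_{jk}+a_{jk})D_k)^n$. By elliptic regularity, $\|\Lambda u\|_{H^k}$ is uniformly comparable to $\|u\|_{H^{s+k}}$ for $k=0,1$. Since $[T,\Lambda]=-ih^2\partial_t\Lambda$, it follows that $\|\Lambda u\|_{E^0}$ is uniformly comparable to $\|u\|_{E^s}$. Now
\[
[P,\Lambda]=-\big(2i\,\partial_t\Lambda+[Q_1,\Lambda]\big)T-h^2\partial_t^2\Lambda+ih^2Q_1\,\partial_t\Lambda-\Big[\sum_1^d a_jD_j+a_0,\Lambda\Big].
\]
The operators $\partial_t\Lambda$, $\partial_t^2\Lambda$ and the two commutators on the right have order at most $s$ and coefficients in $\cA^{-2}$. The only term of order $s+1$ in $x$ carries the factor $h^2$. So $\|[P,\Lambda]u\|\le C\ang t^{-2}\|u\|_{E^s}$. Apply the case $s=0$ to $\Lambda u$ and use Gronwall's inequality again.

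At $h=0$, the operator $\mathsf H+\sigma Q_1$ is symmetric modulo a multiplication by an element of $\cA^{-2}$. Also $[N(P_\sigma),\Lambda]$ has order at most $s$ and coefficients in $\cA^{-2}$. Differentiating $\|\Lambda u\|^2$ gives \eqref{eq:energyS}.
\end{proof}

\subsection{Warm-up: the Schr\"odinger equation}

The initial value problem for $N(P_\sigma)$ is also well posed in $C^\infty(\R;\cS)$. Indeed, the symmetric part of its generator is self-adjoint on the fixed domain $H^2$ and smooth in $t$, and the rest is bounded on $L^2$ and $H^2$. Kato's theorem \cite{Kat} then gives a propagator on these spaces. Conjugation by $\Lambda$ only adds another such bounded term, so we get solutions in every $H^s$. Decay in $x$ follows by induction on $|\beta|$, applying \eqref{eq:energyS} to $\chi(x/R)x^\beta u$ and letting $R\to\infty$.

\begin{proposition}\label{prop:Schr}
For $r\in\cF_0^{-1}$ and $\phi\in\cS$, there is $f\in\cF_0^0$ with $\tilde P_\sigma|_{h=0}f=r$ and $f(0)=\phi$.
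\end{proposition}

\begin{proof}
Solve $N(P_\sigma)w=e^{i\sigma t\triangle/2}r$ with $w(0)=\phi$, and put $f=e^{-i\sigma t\triangle/2}w$. The Galilean boosts
\[
X_j=x_j+\sigma tD_j=e^{i\sigma t\triangle/2}x_je^{-i\sigma t\triangle/2}
\]
commute with $2\sigma D_t-\triangle$. Commutation with $X_j$ preserves the class of spatial differential operators with coefficients in $\cA^{-1}$. So, with $B_{\beta'}$ in that class,
\[
N(P_\sigma)X^\beta w=e^{i\sigma t\triangle/2}x^\beta r+\sum_{|\beta'|<|\beta|}B_{\beta'}X^{\beta'}w .
\]
By \eqref{eq:energyS} and induction on $|\beta|$, for all $s$ at once, $\|x^\beta f\|_{H^s}=\|X^\beta w\|_{H^s}=O(\ang t^\delta)$. This is \eqref{eq:F} for $k=0$. The cases $k\ge1$ follow by induction from Lemma~\ref{lem:conj} and the equation $2\sigma D_tf=r+(\sigma\tilde Q_1+\tilde Q_2)f$.
\end{proof}

\subsection{Flat forcing}

The next proposition is the central step.

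\begin{proposition}\label{prop:flat}
Let $u$ solve $Pu=F\in\dot\cW^{-1}$ with $(u,Tu)|_{t=0}\in\dot\cC^2$. Then $u\in\dot\cW^0$.
\end{proposition}

\begin{proof}
Let $\cN^m$ be the space of $w\in C^\infty(\R\times(0,h_0];\cS)$ such that
\[
\|x^\beta\partial_{t,x}^\gamma w(t)\|_{L^2}\le Ch^N\ang t^{m+|\beta|+\delta}\quad\text{for all }\beta,\gamma,N\text{ and }\delta>0 .
\]
Let $\cD^n$ be the span of the operators $h^{-k}a\,x^\beta\partial_{t,x}^\gamma$ with $a\in\cA^{n-|\beta|}$. Then $Q\in\cD^{-1}$ and $t,x_j\in\cD^1$. The Leibniz rule gives
\[
\cD^n\cD^m\subset\cD^{n+m},\quad\cD^n\cN^m\subset\cN^{n+m},\quad[P_0,\cD^n]\subset\cD^{n-1},\quad[Z_j,\cD^n]\subset\cD^n
\]
for $0\le j\le d$. By \eqref{eq:conj} and Lemma~\ref{lem:conj}, $\cD^n\dot\cW^m\subset\dot\cW^{n+m}$. In particular $\dot\cW^m\subset\cN^m$. Finally, all the fields \eqref{eq:Z} commute with
\[
h^2P_0=T^2-\lambda^2 .
\]
For $j\ge1$ this holds because $[T^2,Z_j]=[h^2\triangle,Z_j]=-2ih^2TD_j$. The field $Z_0$ commutes with $T$ and with each $hD_j$.

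\emph{Step 1: if $Pw\in\cN^{-1}$ and $(w,Tw)|_{t=0}\in\dot\cC^2$, then $w\in\cN^0$.} Here $w$ is any element of $C^\infty(\R\times(0,h_0];\cS)$. We have
\begin{equation}\label{eq:weights}
\|[P,x^\beta]w\|_{H^s}\le C\sum_{|\beta'|<|\beta|}\|x^{\beta'}w\|_{E^{s+2}},
\end{equation}
uniformly in $t,h$. By \eqref{eq:energy} and induction on $|\beta|$, for all $s$ at once, $\|x^\beta w\|_{E^s}\le Ch^N\ang t^{|\beta|+\delta}$. The equation expresses higher time derivatives through lower ones. This costs only powers of $h^{-1}$, which are harmless because $N$ is arbitrary.

\emph{Step 2: $Z^\bj u\in\cN^0$ for every product $Z^\bj$ of the fields \eqref{eq:Z}.} By the equation, every $\partial_t^ku|_{t=0}$ lies in $\dot\cC$. Hence so do the Cauchy data of $Z^\bj u$. Also
\[
h^2PZ^\bj u=Z^\bj(h^2F)+[Z^\bj,h^2Q]u .
\]
The first term lies in $\cN^{-1}$ by \eqref{eq:ZW}. The second is a sum of terms $BZ^{\bj'}u$ with $B\in\cD^{-1}$ and $\bj'$ shorter than $\bj$. The claim follows from Step~1 by induction on the length of $\bj$.

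\emph{Step 3: regularity under $tP_0$ and $x_jP_0$.} Define the space of finite sums
\[
\cM^m=\dot\cW^m+\sum_\bj\cD^mZ^\bj u .
\]
By Step~2, $\cM^m\subset\cN^m$. Moreover $Z_j\cM^m\subset\cM^m$ and $\cD^n\cM^m\subset\cM^{n+m}$. For $B\in\cD^m$,
\[
h^2P_0BZ^\bj u=[h^2P_0,B]Z^\bj u+BZ^\bj h^2(Qu+F)\in\cM^{m-1}.
\]
With \eqref{eq:ZW}, this gives $P_0\cM^m\subset\cM^{m-1}$. So $\cM^0$ contains $u$ and is preserved by $Z_0,\dots,Z_d$, $\partial_{t,x}$, $h^{-1}$, $tP_0$ and $x_jP_0$.

\emph{Step 4: splitting.} Let $\cO_\sigma$ consist of the smooth functions $\mu(\tau,\eta)$ on $\R^{1+d}$ that are supported in $\{\sigma\tau\ge-1/2\}$ and have all derivatives polynomially bounded. Let $\cM_\sigma$ be the span of the functions $\mu(T,hD)w$ with $\mu\in\cO_\sigma$ and $w\in\cM^0$.

First, every element of $\cM_\sigma$ is $O(h^N\ang t^\delta)$ in $L^2_x$, for all $N$ and $\delta\in(0,1)$. To see this, write $\mu=(1+\tau^2+|\eta|^2)^M\mu_1$, with $M$ so large that $|\partial_\tau^k\mu_1|\le C\ang\tau^{-2}$ for $k\le2$. Put $w_1=(1+T^2+h^2\triangle)^Mw\in\cM^0$. Then
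\[
\mu(T,hD)w(t)=\int K(t',hD)\,w_1(t-h^2t')\dd t',\qquad\sup_\eta|K(t',\eta)|\le C\ang{t'}^{-2},
\]
and the bound follows.

Second, we list operators that preserve $\cM_\sigma$. This is clear for $\partial_{t,x}$, $h^{-1}$ and $\lambda^{-1}$. It holds for $Z_0$, which commutes with $\mu(T,hD)$. It holds for $Z_1,\dots,Z_d$ because
\begin{equation}\label{eq:mucomm}
[t,\mu(T,hD)]=ih^2(\partial_\tau\mu)(T,hD),\qquad[x_j,\mu(T,hD)]=ih(\partial_{\eta_j}\mu)(T,hD).
\end{equation}
On the support of $\mu$ we have $|\tau+\sigma\ang\eta|\ge1/2$. So $\mu'=\mu/(\tau+\sigma\ang\eta)$ lies in $\cO_\sigma$, and
\[
(T-\sigma\lambda)\,\mu(T,hD)=\mu'(T,hD)\,h^2P_0 .
\]
By Step~3 and \eqref{eq:mucomm}, the operators $t(T-\sigma\lambda)$ and $x_j(T-\sigma\lambda)$ preserve $\cM_\sigma$. Hence so do
\[
U_\sigma x_jU_\sigma^{-1}=\sigma\big(Z_j-x_j(T-\sigma\lambda)\big)\lambda^{-1},\qquad
U_\sigma t^kD_tU_\sigma^{-1}=h^{-2}t^k(T-\sigma\lambda)\quad(k=0,1).
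\]

Now choose $\chi_\sigma(\tau)\in\cO_\sigma$ with $\chi_++\chi_-=1$, and put $g_\sigma=U_\sigma^{-1}\chi_\sigma(T)u$. Then $u=U_+g_++U_-g_-$. We have shown that $g_\sigma$ remains $O(h^N\ang t^\delta)$ in $L^2_x$ under any product of $x_j$, $\partial_{t,x}$, $t\partial_t$, $Z_0$ and $h^{-1}$. We may add $\partial_h=h^{-1}(Z_0-2t\partial_t-x\cdot\partial_x)$ to this list. Therefore $g_\sigma$ extends by zero to $h=0$ as an element of $\dot\cF^0$.
\end{proof}

\subsection{General forcing}

\begin{theorem}\label{thm:inhom}
Let $u$ solve $Pu=F\in\cW^{-1}$ with $(u,Tu)|_{t=0}\in\cC^2$. Then $u\in\cW^0$.
\end{theorem}

\begin{proof}
Write $F=\sum U_\sigma r_\sigma$ and $Y=(r_+,r_-,u|_{t=0},Tu|_{t=0})$. Consider the map
\[
\mathcal L(f_+,f_-)=\Big(\tilde P_+f_+,\ \tilde P_-f_-,\ \sum_\sigma f_\sigma|_{t=0},\ \sum_\sigma(\sigma\lambda+h^2D_t)f_\sigma|_{t=0}\Big)
\]
from $(\cF^0)^2$ to $(\cF^{-1})^2\times\cC^2$. It commutes with multiplication by $h$. At $h=0$ its last two entries are $(f_+\pm f_-)|_{t=0}$, so it is surjective there by Proposition~\ref{prop:Schr}. Thus there is $f^{(0)}\in(\cF_0^0)^2$ with $Y-\mathcal Lf^{(0)}=hY_1$, where $Y_1$ is in the same space as $Y$.

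Repeat with $Y_1$, and so on, and let $f\in(\cF^0)^2$ be a Borel sum of $\sum h^nf^{(n)}$. Then $Y-\mathcal Lf$ is flat. So Proposition~\ref{prop:flat} applies to $u-\sum U_\sigma f_\sigma$.
\end{proof}

\section{Asymptotics for the Cauchy problem}\label{sec:Cauchy}

\subsection{Joint asymptotics}

By \eqref{eq:Theta}, every $(\xi,h)$-derivative of $\partial_t^k\Theta_\sigma$ is bounded by a power of $\ang\xi$ times $\ang t^{-k}$ if $k\ge1$, and times $\log(2+|t|)$ if $k=0$. Since $\Theta_\sigma$ is real, $e^{\pm i\Theta_\sigma}$ preserves each $\cF^m$.

By \eqref{eq:Ptilde}, Lemma~\ref{lem:conj} and (A3), the operator $\tilde P_\sigma$ agrees with $2\sigma\lambda(D_t-\partial_t\Theta_\sigma)$ modulo a map $\cF^m\to\cF^{m-2}$. Hence
\begin{equation}\label{eq:normalform}
(2\sigma\lambda)^{-1}e^{-i\Theta_\sigma}\tilde P_\sigma e^{i\Theta_\sigma}=D_t-\mathsf R_\sigma,\qquad\mathsf R_\sigma:\cF^m\to\cF^{m-2}.
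\end{equation}
These operators are local in $t$. On $t\ge0$, and for $m\le0$, define
\[
\mathsf K_\sigma f=-i\int_t^\infty\mathsf R_\sigma f\dd t',\qquad\mathsf K_\sigma:\cF^m\to\cF^{m-1},\qquad D_t\mathsf K_\sigma=\mathsf R_\sigma .
\]
We treat $t\to+\infty$ below. The arguments for $t\to-\infty$ are the same.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Theorem~\ref{thm:inhom} gives $f_\pm$, and Lemma~\ref{lem:sep} gives uniqueness. Applied to $0=Pu=\sum U_\sigma\tilde P_\sigma f_\sigma$, the same lemma gives
\begin{equation}\label{eq:decoupled}
\tilde P_\sigma f_\sigma\in\dot\cF^{-\infty}.
\end{equation}
So $e^{i\sigma t\triangle/2}f_\sigma|_{h=0}$ is annihilated by $N(P_\sigma)$. At $t=h=0$ the initial conditions read $f_++f_-=\varphi$ and $f_+-f_-=-i\psi$. This identifies it with $v_\sigma$.

(b) By \eqref{eq:normalform} and \eqref{eq:decoupled}, $D_tk_\sigma=\mathsf R_\sigma k_\sigma$ modulo $\cF^{-\infty}$. In particular $D_tk_\sigma\in\cF^{-2}$. So $k_\sigma$ has a limit $k_\sigma^\out$ in $\cC$, and on $t\ge0$,
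\begin{equation}\label{eq:Volterra}
k_\sigma=k_\sigma^\out+\mathsf K_\sigma k_\sigma\mod\cF^{-\infty}.
\end{equation}
Thus $k_\sigma-k_\sigma^\out\in\cF^{-1}$. It follows that $\{k_\sigma(t):t\in\R\}$ is bounded in $\cC$. Taylor's theorem in $h$ gives \eqref{eq:allorders}, because $e^{i\sigma t\omega+i\Theta_\sigma}$ is unitary on $H^s$.

(c) Apply the stationary phase Lemma~\ref{lem:sp} to $f_\sigma$, and use (b).

(d) Iterating \eqref{eq:Volterra} gives $k_\sigma=\sum_{n<J}\mathsf K_\sigma^nk_\sigma^\out$ modulo $\cF^{-J}$. For classical coefficients, $\Theta_\sigma$ is $\log t$ times a tempered function, plus a tempered function smooth in $1/t\in[0,1]$. The term with index $\alpha$ in \eqref{eq:expansion} is $t^{-1-|\alpha|}$ times a differential operator in $\xi$ of order at most $|\alpha|$, with tempered coefficients smooth in $1/t$. Conjugating it by $e^{i\Theta_\sigma}$ produces at most $|\alpha|$ factors of $\log t$.

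So, for $\phi\in\cC$, the operator $\mathsf R_\sigma$ sends $t^{-j}(\log t)^l\phi$ to an asymptotic sum of terms
\[
t^{-j-1-n}(\log t)^{l'}\phi',\qquad n\ge1,\quad l'\le l+n,\quad\phi'\in\cC .
\]
There are no terms with $n=0$, by \eqref{eq:normalform}. Integration from $\infty$ raises the power of $t$ by one and adds no logarithm. Thus $k_\sigma$ has the stated expansion, with $l\le j$. The $j$th term in Lemma~\ref{lem:sp} involves at most $2j$ derivatives of $\hat f_\sigma=e^{i\Theta_\sigma}\hat k_\sigma$. This gives the expansion for $A_\sigma$.
\end{proof}

\subsection{The scattering operator}

\begin{proof}[Proof of Theorem~\ref{thm:scatter}]
We have $Tu=\sum U_\sigma(\sigma\lambda f_\sigma+h^2D_tf_\sigma)$. So for each fixed $h>0$,
\begin{equation}\label{eq:intrinsic}
k_\sigma^\out=\lim_{t\to\infty}\tfrac12e^{-i\Theta_\sigma}U_\sigma^{-1}(u+\sigma\lambda^{-1}Tu)\quad\text{in every }H^s .
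\end{equation}
In particular $k^\out_\sigma(h)$ depends only on the data at that value of $h$. By \eqref{eq:energy}, $\Gamma_h^\out$ is bounded from $\cS^2$ to $(L^2)^2$, uniformly for $h>0$ and hence also at $h=0$. By the closed graph theorem it is continuous on $\cS^2$. It is strongly smooth by Theorem~\ref{thm:main}(b). At $h=0$ it is the diagonal map
\begin{equation}\label{eq:Gamma0}
\varphi_\sigma\longmapsto\lim_{t\to\infty}e^{-i\Theta_\sigma(t,D,0)}e^{-i\sigma t\triangle/2}v_\sigma(t),
\end{equation}
which assigns to $v_\sigma$ its Dollard-modified outgoing state.

\emph{Injectivity for $h>0$.} If $k_\pm^\out=0$, then $\|u(t)\|_{E^0}\to0$ as $t\to\infty$. By \eqref{eq:energy}, $u=0$.

\emph{Surjectivity for $h>0$, with uniform bounds.} Given $\phi_\pm\in\cS$ and $J\ge0$, define on $t\ge0$
\[
u^{(J)}=\sum_\sigma U_\sigma e^{i\Theta_\sigma}\sum_{n\le J}\mathsf K_\sigma^n\phi_\sigma .
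\]
Since $(D_t-\mathsf R_\sigma)\sum_{n\le J}\mathsf K_\sigma^n\phi_\sigma=-\mathsf R_\sigma\mathsf K_\sigma^J\phi_\sigma$, we have $Pu^{(J)}\in\cW^{-J-2}$. By \eqref{eq:conj},
\[
\|x^\beta Pu^{(J)}\|_{H^s}\le C\ang t^{|\beta|-J-3/2}.
\]
Let $w_n$ solve $Pw_n=Pu^{(J)}$ on $[0,n]$, with zero Cauchy data at $t=n$. By \eqref{eq:energy}, \eqref{eq:weights} and induction on $|\beta|$,
\[
\|x^\beta w_n(t)\|_{E^s}\le C\ang t^{|\beta|-J-1/2}\qquad(|\beta|\le J),
\]
uniformly in $n$ and $h$. For $n'>n$, the difference $w_{n'}-w_n$ solves the homogeneous equation and is $O(n^{-1/2})$ in $E^s$ at $t=n$. So $w_n$ converges to a limit $w$ obeying the same bounds.

Then $u=u^{(J)}-w$ solves $Pu=0$ on $t\ge0$, and $\|u-u^{(0)}\|_{E^0}\to0$ as $t\to\infty$. By \eqref{eq:energy}, $u$ does not depend on $J$. As $J$ is arbitrary, its Cauchy data $(u,Tu)|_{t=0}$ are bounded in $\cS^2$, uniformly in $h$. By \eqref{eq:intrinsic}, its outgoing data are $\phi_\pm$.

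Lemma~\ref{lem:inverse} now shows that $\Gamma_0^\out$ is invertible and that $(\Gamma_h^\out)^{-1}$ is strongly smooth. The same holds for $\Gamma_h^\inc$. So $\mathsf S_h$ is strongly smooth, and \eqref{eq:Gamma0} identifies $\mathsf S_0$.

\emph{Off-diagonal entries.} Let $\phi\in\cS$, and apply Theorem~\ref{thm:main} with $(\varphi_+,\varphi_-)=(\Gamma_h^\inc)^{-1}(\phi,0)\in\cC^2$. Then $k_-^\inc=0$, so $f_-\in\cF^{-1}$ on $t\le0$. Suppose that $f_-=h^ng$ with $g\in\cF^0$. By \eqref{eq:decoupled}, $e^{-it\triangle/2}g|_{h=0}$ is annihilated by $N(P_-)$. It tends to zero in $L^2$ as $t\to-\infty$, so it vanishes by \eqref{eq:energyS}. Hence $f_-$ is divisible by $h^{n+1}$. By induction $f_-$ is flat, and so is $k_-^\out$. The other entry is treated in the same way.
\end{proof}

\subsection{Sharp estimates on \texorpdfstring{$u-v$}{u-v}}

Put $u_\sigma=e^{i\sigma t\kappa}f_\sigma$. This is smooth on $\R^{1+d}\times I$, and
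\begin{equation}\label{eq:difference}
u-v=\sum_\sigma e^{i\sigma c^2t}\big(u_\sigma-u_\sigma|_{h=0}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The pointwise bound.} Suppose that $g\in\cF^0$ and $|\hat g|\le C_NB(t)\ang\xi^{-N}$ for all $N$, where $B\ge1$. Since $|\bp|\ge|x/t|$, Lemma~\ref{lem:sp} gives
\begin{equation}\label{eq:dispersive}
|e^{i\sigma t\kappa}g|\le C_NB(t)\ang t^{-d/2}\ang{x/\ang t}^{-N},
\end{equation}
uniformly in $h$. For $|t|\le1$ this is immediate.

By \eqref{eq:difference}, it suffices to estimate $D_t^jD_x^\alpha(u_\sigma-u_\sigma|_{h=0})$. We have $D_t^jD_x^\alpha u_\sigma=e^{i\sigma t\kappa}g$, where
\[
g=(\sigma\kappa+D_t)^jD_x^\alpha f_\sigma=(\sigma\kappa)^jD_x^\alpha e^{i\Theta_\sigma}k_\sigma\mod\cF^{-1}.
\]
So \eqref{eq:dispersive} applies to $g$ with $B=1$, which gives the first entry of the minimum in \eqref{eq:pointwise}. It applies to $\partial_hg$ with $B=\log(e+|t|)$. Now
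\[
\partial_h(e^{i\sigma t\kappa}g)=e^{i\sigma t\kappa}\Big(-i\sigma ht\frac{|D|^4}{\lambda(1+\lambda)^2}g+\partial_hg\Big).
\]
Integrating in $h$ gives the second entry. In the quadratic case $\partial_hg\in h\cF^0$, because $\kappa$ is even in $h$. We may then apply \eqref{eq:dispersive} to $h^{-1}\partial_hg$ with $B=\ang t$, and the logarithmic term disappears.

By \eqref{eq:decoupled}, $P_\sigma u_\sigma$ is flat. Differentiating at $h=0$ gives
\begin{equation}\label{eq:firstorder}
N(P_\sigma)\,\partial_hu_\sigma|_{h=0}=\partial_h(\sigma Q_1+Q_2)|_{h=0}\,v_\sigma,\qquad\partial_hu_\sigma|_{t=h=0}=\partial_h\varphi_\sigma|_{h=0}.
\end{equation}
If the coefficients and data have no linear term, then $\partial_hu_\sigma|_{h=0}=0$, and the problem is quadratic. This proves (a).

\emph{Upper bounds in (b) and (c).} Let $\mathfrak m(t)$ be the minimum in \eqref{eq:pointwise}, without the logarithmic term in the quadratic case. Since $\ang{t,x}=\ang t\ang{x/\ang t}$, integration in $x$ gives
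\begin{equation}\label{eq:Lp}
\|\ang{t,x}^{-\nu}L(u-v)(t)\|_{L^p_x}\le C\ang t^{\nu_p-\nu-1-1/p}\,\mathfrak m(t).
\end{equation}
We have $\mathfrak m\le\min\{1,h^2\ang t\}+h\log(2+|t|)$. So $\ang t^{-1/2}\mathfrak m$ is $O(h)$ in $L^p(\mathrm dt/\ang t)$, which gives the upper bound in (b). In the quadratic case $\mathfrak m\le h^2\ang t$, which gives the upper bound in (c).

\emph{Lower bounds.} Suppose $v\ne0$. By Theorem~\ref{thm:scatter}, $k_\pm^\out|_{h=0}$ are not both zero. So $\sum_\sigma\||\xi|^4\hat f_\sigma(t,\cdot,0)\|_{L^2}^2$ has a positive limit as $t\to\infty$. Write
\[
\widehat{u-v}=\sum_\sigma e^{i\sigma t(c^2+|\xi|^2/2)}y_\sigma,\qquad
y_\sigma=e^{i\sigma t(\kappa-|\xi|^2/2)}\hat f_\sigma-\hat f_\sigma|_{h=0}.
\]
We have $\kappa-|\xi|^2/2=-h^2|\xi|^4/8+O(h^4|\xi|^6)$. So for $1\le t\le h^{-2}$,
\[
y_\sigma=-\tfrac{i\sigma}8h^2t\,|\xi|^4\hat f_\sigma|_{h=0}+O_{L^2}\big((h^2t)^2+ht^{1/4}\big).
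\]
In the quadratic case $ht^{1/4}$ can be replaced by $h^2t^{1/4}$.

Choose $R_0$ large and $\theta$ small. Let $\mathcal R_h=[R_0h^{-4/3},\theta h^{-2}]$ in general, and $\mathcal R_h=[R_0,\theta h^{-2}]$ in the quadratic case. For $t\in\mathcal R_h$, the sum $\sum\|y_\sigma\|_{L^2}^2$ is comparable to $(h^2t)^2$. Also $\mathfrak m(t)$ and $\|\partial_ty_\sigma\|_{L^2}$ are $O(h^2t)$ there.

Let $[R,2R]\subset\mathcal R_h$ and $\Sigma_R=[R,2R]\times\R^d$. In $\|u-v\|_{L^2(\Sigma_R)}^2$, the cross term between the two signs oscillates in $t$ with frequency at least $2h^{-2}$. One integration by parts bounds it by $Ch^2\cdot h^4R^3$. So $\|u-v\|^2_{L^2(\Sigma_R)}\ge C^{-1}h^4R^3$ for small $h$. On the other hand, with $p'$ the dual exponent, \eqref{eq:Lp} gives
\[
\|\ang{t,x}^\nu(u-v)\|_{L^{p'}(\Sigma_R)}\le Ch^2R^{\nu_{p'}+\nu}.
\]
Since $\nu_p+\nu_{p'}=3$, H\"older's inequality yields
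\begin{equation}\label{eq:lower}
\|\ang{t,x}^{-\nu}(u-v)\|_{L^p(\Sigma_R)}\ge C^{-1}h^2R^{\nu_p-\nu}.
\end{equation}
Take $R=\theta h^{-2}/2$. Then $\mathcal E_{\nu,p}=O(h)$ forces $\nu\ge\nu_p-1/2$, and $\mathcal E_{\nu,p}=O(h^2)$ forces $\nu\ge\nu_p$. In the quadratic case with $p<\infty$, summing \eqref{eq:lower} over dyadic $R$ gives $\mathcal E_{\nu_p,p}\ge C^{-1}h^2|\log h|^{1/p}$. This excludes the endpoint.

Finally, by \eqref{eq:difference}, $h^{-1}e^{-i\sigma c^2t}(u-v)$ converges to $\partial_hu_\sigma|_{h=0}$ as a distribution. So $\mathcal E_{\nu,p}=O(h^2)$ implies that the problem is quadratic.
\end{proof}

\appendix

\section{Index of notation}

\begin{itemize}
\item $h=1/c\in I$, $T=h^2D_t$, $\lambda$, $\omega$, $\kappa$, $\bv$, $U_\sigma$: start of \S\ref{sec:main}.
\item $\cC$, $\cF^m$, and the dot for flatness: \eqref{eq:F}. The spaces $\cF_0^m$, $\cW^m$: \S\ref{sec:calculus}.
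\item $\cA^m$, $P_0$, $Q_1$, $Q_2$, $P_\sigma$, $N(P_\sigma)$, $\Theta_\sigma$: \S\ref{sec:assumptions}. The operator $\tilde P_\sigma$: \eqref{eq:Ptilde}.
\item The profiles $f_\sigma$, $k_\sigma$, the proper time $\mathfrak s$ and the momentum $\bp$: Theorem~\ref{thm:main}.
\end{itemize}

\section{Example: failure of analyticity for the free equation}

By Theorem~\ref{thm:main}, $u=\sum e^{i\sigma c^2t}u_\sigma$ with $u_\sigma$ smooth in $1/c$. It is asked in \cite[\S2.5]{HJSV2} whether the $u_\sigma$ can be chosen analytic in $1/c$, pointwise in spacetime, when the coefficients are.

\begin{proposition}\label{prop:analytic}
Let $P=P_0$, $\varphi=e^{-|x|^2/2}$ and $\psi=0$, and fix $t>1$. There are no functions $u_\pm$ analytic near $0$ such that
\[
u(t,0;c)=e^{ic^2t}u_+(1/c)+e^{-ic^2t}u_-(1/c)\quad\text{for all large }c>0 .
\]
\end{proposition}

\begin{proof}
The function
\[
u(t,0;c)=(2\pi)^{-d/2}\int\cos\big(t\sqrt{c^4+c^2|\xi|^2}\big)e^{-|\xi|^2/2}\dd\xi
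\]
is entire in $c$. If $u_\pm$ existed, the identity would extend to all complex $c$ of large modulus. Then $u(t,0;ir)$ would be bounded as $r\to+\infty$.

At $c=ir$, the region $|\xi|\le r$ contributes at most $1$ in absolute value. For $|\xi|>r$, put $\rho=(|\xi|^2-r^2)^{1/2}$. The integrand there is
\[
\cosh(tr\rho)\,e^{-(\rho^2+r^2)/2}\ge\tfrac12e^{(t^2-1)r^2/2}e^{-(\rho-tr)^2/2}.
\]
The measure of the shell $tr\le\rho\le tr+1$ is bounded below for large $r$. So $u(t,0;ir)\to+\infty$, a contradiction.
\end{proof}

\section{Two auxiliary lemmas}

The first lemma is a version of the asymptotics in \cite[Ch.~VII]{Ho97} that is uniform in $c$.

\begin{lemma}\label{lem:sp}
Let $f\in\cF^m$, and let $\mathfrak s,\bp$ be as in Theorem~\ref{thm:main}(c). On $|t|\ge1$,
\[
U_\sigma f=1_{|x|<c|t|}\,|t|^{-d/2}e^{i\sigma c^2\mathfrak s}A(t,\bp,h)+e^{i\sigma c^2t}z,\qquad A\in\cF^m,\quad z\in\cF^{-\infty}.
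\]
On each half-line, $A=\sum_{j<J}|t|^{-j}(L_j\hat f)(t,-\sigma\bp,h)$ modulo $\cF^{m-J}$. Here $L_j$ is a differential operator in $\xi$ of order at most $2j$ with tempered coefficients, and
\[
L_0=(2\pi)^{-d/2}e^{i\sigma\operatorname{sgn}(t)\pi d/4}\lambda^{(d+2)/2}.
\]
\end{lemma}

\begin{proof}
By complex conjugation and time reversal we may take $\sigma=+$ and $t\ge1$. Then
\[
U_+f=(2\pi)^{-d}e^{ic^2t}\int e^{i(x\cdot\xi+t\kappa)}\hat f\dd\xi .
\]
Put $y=x/t$. If $h|y|<1$, then $y=\bv(\bp)$. The only critical point is then $\xi=-\bp$, where $x\cdot\xi+t\omega=c^2\mathfrak s$.

The Hessian $\kappa''$ has eigenvalues $\lambda^{-3}$ (once) and $\lambda^{-1}$. So $\ang\xi^{-3}\le\kappa''\le1$ and $\det\kappa''=\lambda^{-d-2}$. The higher $\xi$-derivatives of $\kappa$ are bounded uniformly in $h$. For a small constant $\theta>0$, let
\[
M=\theta\ang\bp^{-5}\kappa''(\bp)^{-1/2},\qquad\zeta=M^{-1}(\xi+\bp).
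\]
Since $(\kappa'')^{-1/2}=\lambda^{1/2}(1+h^2\xi\xi^{\mathsf T}/(1+\lambda))$, the matrices $M^{\pm1}$ are tempered, and $\|M\|\le\theta\ang\bp^{-7/2}$. Let $\chi\in C_c^\infty(\{|\zeta|<1\})$ equal $1$ on $|\zeta|\le1/2$, and interpret $\chi(\zeta)$ as $0$ when $h|y|\ge1$. On its support $|\xi+\bp|\le1$. So it is a smooth function of $(y,\xi,h)$, with derivatives polynomially bounded in $\xi$.

\emph{The part with $1-\chi$.} On the support of $1-\chi$ we claim that $|y+\bv(\xi)|\ge C^{-1}\ang\xi^{-8}$. If $h|y|\ge1$, then $|y|-|\bv|\ge(2h\lambda^2)^{-1}$, which suffices. If $h|y|<1$, then $|\xi+\bp|\ge C^{-1}\ang\xi^{-5}$. Integrating the positive matrix $\kappa''$ along the segment from $-\bp$ to $\xi$ gives
\[
|\bv(\xi)-\bv(-\bp)|\ge C^{-1}\ang\xi^{-3}\min\{1,|\xi+\bp|\},
\]
which proves the claim. Since also $|y+\bv|\ge|y|-|\xi|$, we get
\[
|x+t\bv(\xi)|\ge C^{-1}(t+|x|)\ang\xi^{-9}.
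\]
Each integration by parts in $\xi$ therefore gains $(t+|x|)^{-1}$, at the cost of a power of $\ang\xi$ that $\hat f$ absorbs. Derivatives in $(t,x,h)$ cost fixed powers of $t$ and $\ang\xi$. So this part equals $e^{ic^2t}z$ with $z\in\cF^{-\infty}$.

\emph{The part with $\chi$.} This equals $t^{-d/2}e^{ic^2\mathfrak s}A$, where
\[
A=(2\pi)^{-d}t^{d/2}\det M\int e^{i\rho\Psi}b\dd\zeta,\qquad b=\chi(\zeta)\hat f(t,M\zeta-\bp,h),\qquad\rho=\theta^2\ang\bp^{-10}t,
\]
and $\Psi=\theta^{-2}\ang\bp^{10}\big(\kappa(M\zeta-\bp)-\kappa(\bp)+\bv(\bp)\cdot M\zeta\big)$. We have $\Psi=|\zeta|^2/2+O(|\zeta|^3)$. Its $\zeta$-derivatives of each order $k\ge3$ are bounded by $C_k\theta$, uniformly in $(\bp,h)$. So for small $\theta$, the stationary phase theorem \cite[Thm.~7.7.5]{Ho83} applies uniformly. It gives, for all $\rho>0$,
\[
\Big|\int e^{i\rho\Psi}b\dd\zeta-\Big(\frac{2\pi}{\rho}\Big)^{d/2}e^{i\pi d/4}\sum_{j<J}\rho^{-j}(L_j'b)(0)\Big|\le C_J\rho^{-J}\|b\|_{C^{2J}}.
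\]
Here $L_0'=1$, and $L_j'$ has order $2j$ and coefficients polynomial in the derivatives of $\Psi$ at $0$.

This is the stated expansion, with $j$th term in $\cF^{m-j}$ and remainder $O(t^{m+d/2+1-J}\ang\bp^{-N})$ for all $N$. Let $A'\in\cF^m$ be an asymptotic sum of the series. Differentiating under the integral shows that all seminorms of $\partial_t^kA$ are polynomially bounded in $t$. By Lemma~\ref{lem:interp}, $A-A'\in\cF^{-\infty}$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $\Gamma_h$, $h\in I$, be a strongly smooth family on a Fr\'echet space. Suppose that $\Gamma_h$ is bijective for $h>0$, and that $\{\Gamma_h^{-1}\phi:h>0\}$ is bounded for each $\phi$. Then $\Gamma_0$ is bijective, and $\Gamma_h^{-1}$ is strongly smooth on $I$.
\end{lemma}

\begin{proof}
By the Banach--Steinhaus theorem, strongly continuous families on $I$ are equicontinuous, and strong limits and derivatives consist of continuous operators. So the product rule holds for strong derivatives.

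Let $\Omega_h=\Gamma_h^{-1}$ for $h>0$. These are continuous by the open mapping theorem. The families $\Omega_h$ and $(\Gamma_h-\Gamma_{h'})/(h-h')$ are pointwise bounded, hence equicontinuous. The identity
\[
\Omega_h-\Omega_{h'}=-\Omega_h(\Gamma_h-\Gamma_{h'})\Omega_{h'}
\]
shows that $\Omega_h\phi$ is Lipschitz in $h$ in every seminorm. So $\Omega_h$ has a strong limit $\Omega_0$, which is a two-sided inverse of $\Gamma_0$. The identity now holds on $I$, and gives $\Omega'=-\Omega\Gamma'\Omega$. Smoothness follows by induction.
\end{proof}

\end{document}
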